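\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{corC}{Corollary C}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\sZ}{\mathscr Z}
\newcommand{\sU}{\mathscr U}
\newcommand{\sC}{\mathscr C}
\newcommand{\WR}{\mathcal{WR}}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\e}{\varepsilon}
\newcommand{\ovt}{\mathbin{\overline{\otimes}}}
\newcommand{\Out}{\operatorname{Out}}

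\title[A short proof of W$^*$-superrigidity]{A Short Proof of W$^*$-superrigidity for Property (T) Groups with Infinite Center}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Chifan, Fern\'andez Quero, Osin and Tan that certain property (T) central extensions of wreath-like products are virtually W$^*$-superrigid. The abelian base of the extension is located inside the unknown group at the outset, as its amenable radical. This removes the need for twisted group factors, for a classification of the comultiplication, and for a separate reconstruction of the center. It also shows that the stabilizers in the wreath-like product need not be amenable.
\end{abstract}

\maketitle

\section{Introduction}

\noindent The von Neumann algebra $\cL(G)$ of a countable group $G$ is generated by the unitaries of its left regular representation. One calls $G$ \emph{W$^*$-superrigid} if every group with the same von Neumann algebra is isomorphic to $G$. Connes' rigidity conjecture \cite{Co82} predicted this for all property (T) groups whose nontrivial conjugacy classes are infinite (ICC groups). Counterexamples were found in 2026 by Zhou and, independently, by OpenAI; see \cite{Zh26}. The prediction is nevertheless correct for large families. The first W$^*$-superrigid groups appeared in \cite{IPV13}. The first ones with property (T) appeared in \cite{CIOS23}, and are wreath-like products over hyperbolic groups.

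An infinite center creates a new difficulty, since all countably infinite abelian groups have the same von Neumann algebra. Direct products of abelian groups with wreath-like products were studied in \cite{CFQT24}. W$^*$-superrigid groups with infinite center were then constructed independently by Donvil and Vaes \cite{DV24b} and by Chifan, Fern\'andez Quero, Osin and Tan \cite{CFQOT25}. The examples in the latter paper have property (T).

The purpose of this note is to give a direct proof of the main theorem of \cite{CFQOT25}, including the description of all $*$-isomorphisms. Apart from standard facts, the proof relies only on Popa's intertwining technique and on the Popa--Vaes theorem about normalizers over hyperbolic groups. The case of Popa's cocycle superrigidity theorem that we need is proved below.

\section{Main results}

\noindent Two groups are \emph{virtually isomorphic} if, after dividing each by a finite normal subgroup, they have isomorphic subgroups of finite index. We call $G$ \emph{virtually W$^*$-superrigid} if every group $H$ with $\cL(H)\cong\cL(G)$ is virtually isomorphic to $G$. The canonical unitaries of $\cL(G)$ and $\cL(H)$ are denoted by $u_g$ and $v_h$.

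Let $A$ be a group and let $B\curvearrowright I$ be an action on a nonempty countable set. Following \cite{CIOS23}, we write $W\in\WR(A,B\curvearrowright I)$ if $W$ is an extension of $B$ by a direct sum $A^{(I)}=\bigoplus_{i\in I}A_i$ of copies of $A$, and conjugation by any lift of $b\in B$ carries $A_i$ onto $A_{bi}$. The subgroup $A^{(I)}$ is the \emph{base} of $W$.

\begin{thmA}[{\cite[Theorem A]{CFQOT25}}]
Suppose that $A$ is a nontrivial free abelian group, that $B$ is a nontrivial ICC subgroup of a hyperbolic group, and that $B\curvearrowright I$ has amenable stabilizers. Let $G$ be a property (T) group with infinite center such that $G/Z(G)\in\WR(A,B\curvearrowright I)$ and the preimage of the base is a direct product $Z(G)\times A^{(I)}$. Then $G$ is virtually W$^*$-superrigid.
\end{thmA}

We work with a larger class, which contains the groups of Theorem A by Lemma \ref{groups}.

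\begin{defn}
Let $\sC$ be the class of countable property (T) groups $G$ with $G/Z(G)\in\WR(A,B\curvearrowright I)$, where
\begin{enumerate}
\item[(a)] $A$ is nontrivial and the preimage of $A^{(I)}$ in $G$ is abelian;
\item[(b)] $B$ is a nontrivial ICC subgroup of a hyperbolic group; and
\item[(c)] $B\curvearrowright I$ is faithful and has infinite orbits.
\end{enumerate}
\end{defn}

Theorem A follows from the next statement, which is our version of \cite[Theorem 5.1]{CFQOT25}.

\begin{thmB}
Let $G\in\sC$, let $H$ be any group, and let $\Theta\colon\cL(G)\to\cL(H)$ be a $*$-isomorphism. Then $\Theta(\cL(Z(G)))=\cL(Z(H))$, and the subgroups $[G,G]\leqslant G$ and $[H,H]\leqslant H$ have finite index.

Moreover, there are a unitary $w\in\cL(H)$, countably many nonzero projections $p_n\in\cL(Z(H))$ with sum $1$, maps $\delta_n\colon G\to H$, and a map $r\colon G/[G,G]\to\sU(\cL(Z(H)))$ with $r(1)=1$, such that the following hold.
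\begin{enumerate}
\item For all $g\in G$,
\[
\Theta(u_g)=r(g[G,G])\,w\Big(\sum_n v_{\delta_n(g)}p_n\Big)w^*.
\]
\item Each $\delta_n$ induces an isomorphism $G/Z(G)\to H/Z(H)$.
\item Each $\delta_n$ maps $[G,G]$ into $[H,H]$ and induces an isomorphism $[G,G]/E_n\to[H,H]/F_n$, where $E_n\leqslant Z(G)\cap[G,G]$ and $F_n\leqslant Z(H)\cap[H,H]$ are finite.
\end{enumerate}
\end{thmB}

By (1) and (2), the correction $r$ is a homomorphism modulo the unitaries $\sum_n v_{z_n}p_n$, $z_n\in Z(H)$. If one also divides by the $\Theta(u_z)$, $z\in Z(G)$, it descends to the abelianization of $G/Z(G)$. That is how the correction is recorded in \cite{CFQOT25}, where the formula is stated on a finite index subgroup of $G$.

\begin{corC}
In Theorem B, assume that $G=[G,G]$ and that $Z(G)$ is torsion free. Then each $\delta_n$ is an isomorphism onto $[H,H]$, and at most $|\Out(G)|$ projections are needed. If $\Out(G)$ is trivial, then $\Theta(u_g)=wv_{\delta(g)}w^*$ for a group isomorphism $\delta\colon G\to H$.
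\end{corC}

The last assertion applies to the groups with center $\mathbb Z^n$ constructed in \cite[Theorem E]{CFQOT25}.

The proof in \cite{CFQOT25} first reconstructs the center of $H$ by the methods of \cite{CFQT24}. It then disintegrates both algebras into twisted group factors and applies a superrigidity theorem for these, \cite[Theorem F]{CFQOT25}. That theorem is obtained by classifying the triple comultiplication along the lines of \cite{CIOS23}. The classification requires a solidity theorem, a rigidity theorem for embeddings of equivalence relations, and the symmetries of the comultiplication, and is followed by the height criterion of \cite{DV24a}. We use none of these results, and we do not reprove the twisted theorem.

Instead, let $N\leqslant G$ be the preimage of the base and let $K$ be the amenable radical of $H$. We show directly that $\cL(N)$ and $\cL(K)$ intertwine into each other. The key is a zero--one law (Lemma \ref{zeroone}): the subgroups of $H$ into whose algebras $\cL(N)$ intertwines form a filter. One application of cocycle superrigidity then gives $\cL(N)=\cL(K)$, up to conjugacy, and the equality of the centers follows at once. A second application matches the group elements modulo the center.

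Several ingredients have close precedents. Lemma \ref{tight} is also the first step in \cite{CIOS23,CFQOT25}. Proposition \ref{radical}(b) is a sequential variant of Ioana's ultrapower technique \cite[Theorem 3.1]{Io12}, \cite[Theorem 4.1]{DHI19}. Claim \ref{match} adapts Popa's deduction of orbit equivalence superrigidity from cocycle superrigidity \cite{Po07}. The idea of applying cocycle superrigidity to $G$ itself, and not only to $B$, comes from \cite{CIOS23}. Lemma \ref{linear} is a commutative counterpart of the vanishing of symmetric $2$-cocycles in \cite[Theorem 3.3]{IPV13}. Commutator subgroups are used to remove the central correction in \cite{CFQOT25} as well.

\vspace{1mm}
\noindent\textbf{Organization of the article.} Section \ref{prelim} collects the facts that we quote. Section \ref{cocycles} contains two statements from ergodic theory. Section \ref{sec:radical} compares $N$ with the amenable radical of $H$, and Section \ref{proofs} proves the main results.

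\section{Preliminaries}\label{prelim}

\subsection{Central extensions of wreath-like products}
For $G\in\sC$ we write $Z=Z(G)$. We denote by $N$ and $N_i$ the preimages of $A^{(I)}$ and $A_i$, and by $\pi\colon G\to B$ the quotient map, whose kernel is $N$.

\begin{lem}\label{groups}
The groups in Theorem A belong to $\sC$. If $G\in\sC$, then every $g\in G\setminus N$ has infinitely many conjugates under $N$, and every $g\in G\setminus Z$ has infinitely many conjugates under $G$.
\end{lem}

\begin{proof}
An amenable subgroup of a hyperbolic group is virtually cyclic, so it is finite or has a characteristic infinite cyclic subgroup. As $B$ is ICC, it therefore has no nontrivial amenable normal subgroup. In particular $B$ is nonamenable, and an action of $B$ with amenable stabilizers is faithful and has infinite orbits. This proves the first assertion.

Let $G\in\sC$. The elements of $B$ that move only finitely many points form a locally finite normal subgroup, which must be trivial. So if $g\notin N$, then $\pi(g)i\neq i$ for infinitely many $i$. For such $i$, the commutator of $gZ$ with a nontrivial element of $A_i$ has support $\{i,\pi(g)i\}$. Hence $g$ has infinitely many conjugates under $N$. Finally, an element of $N\setminus Z$ has a nonempty finite support in $I$, and this support has infinitely many translates.
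\end{proof}

Consequently $\cL(N)$ is a maximal abelian subalgebra (masa) of $\cL(G)$, and every finite index subgroup of $G$ has commutant $\cL(Z)$ in $\cL(G)$.

\subsection{Intertwining techniques}
We write $(\cP)_1$ for the unit ball of a von Neumann algebra $\cP$.

\begin{thm}[{\cite[Theorem 2.1, Corollary 2.3]{Po06b}}]\label{popa}
Let $(\cM,\tau)$ be a tracial von Neumann algebra and $p\in\cM$ a projection. Let $\cP\subset p\cM p$ and $\cQ\subset\cM$ be von Neumann subalgebras, and let $\mathcal G\leqslant\sU(\cP)$ generate $\cP$. The following are equivalent.
\begin{enumerate}
\item There are a normal $*$-homomorphism $\theta\colon\cP\to\mathbb M_m(\cQ)$ and a nonzero row $v\in\mathbb M_{1,m}(p\cM)$ such that $av=v\theta(a)$ for all $a\in\cP$.
\item There are projections $p_0\in\cP$ and $q_0\in\cQ$, a unital normal $*$-homomorphism $\theta\colon p_0\cP p_0\to q_0\cQ q_0$, and a nonzero partial isometry $v\in p_0\cM q_0$ such that $av=v\theta(a)$ for all $a\in p_0\cP p_0$.
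\item No net $(a_n)$ in $\mathcal G$ satisfies $\|\E_\cQ(x^*a_ny)\|_2\to0$ for all $x,y\in p\cM$.
\end{enumerate}
\end{thm}

In this case we write $\cP\prec\cQ$. We use four standard complements.
\begin{enumerate}
\item[(I1)] If $\cP\not\prec\cQ_i$ for $1\leq i\leq m$, then a single net violates (3) for all the $\cQ_i$. (Apply the theorem to $\bigoplus_i\cQ_i$ and the diagonal copy of $\cP$ in $\cM^{\oplus m}$.)
\item[(I2)] If $p=1$ and $\cP\prec\cQ$, then $\cQ'\cap\cM\prec\cP'\cap\cM$ \cite[Lemma 3.5]{Va08}.
\item[(I3)] If $\cP\prec\cQ$ and $\cQ$ is abelian, then $\cP$ has a nonzero abelian projection, by (2).
\item[(I4)] If $\cP\subset p\cM p$ and $\cQ\subset\cM$ are masas and $\cP\prec\cQ$, there is a nonzero partial isometry $v$ with $v^*v\in\cP$, $vv^*\in\cQ$ and $v\cP v^*=\cQ vv^*$ \cite[Theorem A.1]{Po06a}. (In (2), $vv^*\in\cP$, while $v^*v$ is an abelian projection of $\theta(\cP p_0)'\cap q_0\cM q_0$. So $v^*v$ is equivalent there to a projection of the masa $\cQ q_0$. Compose $v$ with this equivalence and take the adjoint.)
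\end{enumerate}

Subgroups of hyperbolic groups are weakly amenable and bi-exact. The following is therefore the case of a trivial action in \cite[Theorem 1.4]{PV14}.

\begin{thm}\label{PV}
Let $B$ be a subgroup of a hyperbolic group, let $\cN$ be a tracial von Neumann algebra, and put $\widetilde\cM=\cN\ovt\cL(B)$. Let $q\in\widetilde\cM$ be a nonzero projection and let $\cP\subset q\widetilde\cM q$ be amenable, with $\cP\not\prec\cN$. Then $q(\cN\ovt\mathbb B(\ell^2B))q$ has a state that is normal on $q\widetilde\cM q$ and central for the von Neumann algebra generated by the normalizer of $\cP$ in $q\widetilde\cM q$.
\end{thm}

\section{Cocycle superrigidity and affine actions}\label{cocycles}

\subsection{Actions built over a set}
Let a countable group $\Gamma$ act on a countable set $I$. A measure preserving action of $\Gamma$ on a product $X=\prod_{i\in I}X_i$ of standard probability spaces is \emph{built over $I$} if $(gx)_{gi}$ depends only on $x_i$, for all $g$ and $i$. Diagonal products of such actions are again built over $I$. If the orbits in $I$ are infinite, Neumann's lemma moves any finite set of coordinates off itself, so all these actions are ergodic.

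The next result is a form of Popa's theorem \cite{Po07} and a special case of \cite[Theorem 3.6]{CIOS23}. Our proof follows Popa's scheme in the ergodic-theoretic language of \cite{Fu07}, with random resampling of the coordinates as the deformation.

\begin{prop}\label{CSR}
Assume that $\Gamma$ has property (T), that $\Gamma\curvearrowright I$ has infinite orbits, and that $\Gamma\curvearrowright X$ is built over $I$. Let $V$ be a countable group or $\T$. Then every measurable cocycle $c\colon\Gamma\times X\to V$ has the form $c(g,x)=\varphi(gx)\beta(g)\varphi(x)^{-1}$, with $\varphi\colon X\to V$ measurable and $\beta\colon\Gamma\to V$ a homomorphism.
\end{prop}

\begin{proof}
Put $\Xi=X\times[0,1]^I$, with the diagonal action, and write its points as $\xi=(x',r)$. For $0\leq t\leq1$, define $\sigma_t\colon X\times\Xi\to X$ by letting $\sigma_t(x,\xi)_i$ be $x'_i$ if $r_i<t$ and $x_i$ otherwise. These maps are equivariant and measure preserving. For every measurable function $f$ on $X$, the path $t\mapsto f\circ\sigma_t$ is uniformly continuous in measure. This is clear when $f$ depends on finitely many coordinates, and follows in general by approximation.

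We claim that the cocycles $c_t(g,\zeta)=c(g,\sigma_t(\zeta))$ and $c_s$ are cohomologous when $|s-t|$ is small. If $V$ is countable, let $\Gamma$ act on $X\times\Xi\times V$ by
\[
g(\zeta,v)=\big(g\zeta,\,c_s(g,\zeta)\,v\,c_t(g,\zeta)^{-1}\big).
\]
The indicator function of $\{v=1\}$ is almost invariant, so by property (T) an invariant $L^2$-function $\psi$ lies within $1/2$ of it. Then $|\psi(\zeta,\cdot)|$ has a unique maximum point for $\zeta$ in a set of positive measure, hence almost everywhere by ergodicity. This point, as a function of $\zeta$, is the required cohomology. If $V=\T$, use the Koopman representation on $L^2(X\times\Xi)$ twisted by $c_s\overline{c_t}$. It has a nonzero invariant vector, whose modulus is constant by ergodicity. The claim follows.

Thus $c_0$ and $c_1$ are cohomologous: there is $\Psi\colon X\times\Xi\to V$ with
\begin{equation}\label{Psi}
\Psi(gx,g\xi)=c(g,x)\,\Psi(x,\xi)\,c(g,x')^{-1}.
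\end{equation}
On $X^2\times\Xi^2$ consider $R=\Psi(x,\xi)\Psi(y,\xi)^{-1}\Psi(y,\eta)\Psi(x,\eta)^{-1}$. Applying $g$ conjugates $R$ by $c(g,x)$. If $V=\T$, then $R$ is invariant, hence constant. If $V$ is countable, the set $\{R=1\}$ is invariant. By the Cauchy--Schwarz inequality its measure is at least the fourth power of the measure of any level set of $\Psi$, so it is conull.

In both cases, fixing a generic pair $(y,\eta)$ gives $\Psi(x,\xi)=\varphi(x)\varphi_1(\xi)$ for some measurable maps $\varphi,\varphi_1$. By \eqref{Psi}, $\varphi(gx)^{-1}c(g,x)\varphi(x)$ is almost everywhere equal to a function of $\xi$ alone. It is therefore a constant $\beta(g)$, and $\beta$ is a homomorphism by the cocycle identity.
\end{proof}

\subsection{Cocycles modulo characters}
Let $Y$ be a coset of a closed subgroup $Y_0$ in a compact metrizable abelian group, with its $Y_0$-invariant probability measure. For a measurable $f\colon Y\to\T$ and $t\in Y_0$, put $\partial_tf(y)=f(y+t)\overline{f(y)}$. We call $f$ \emph{affine} if $\partial_tf$ is essentially constant for almost every $t$. The elements $t$ with this property form a subgroup, so an affine $f$ is an eigenfunction of all translations. Hence the affine functions are exactly the scalar multiples of restrictions of characters to $Y$.

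An action $\Gamma\curvearrowright Y$ is \emph{affine} if $g(y+t)=gy+gt$ for an action of $\Gamma$ on $Y_0$ by continuous automorphisms. In this case $\partial_t(f\circ g)=(\partial_{gt}f)\circ g$.

\begin{lem}\label{linear}
Let $\Gamma\curvearrowright Y$ be an affine action of a property (T) group. Assume it is measurably isomorphic to an action built over a set with infinite orbits. Let $a_g\colon Y\to\T$, $g\in\Gamma$, be measurable functions such that $\overline{a_{gg'}}\,(a_g\circ g')\,a_{g'}$ is affine for all $g,g'$. Then there is a measurable $f\colon Y\to\T$ such that $\overline{f\circ g}\;a_g\,f$ is affine for all $g$.
\end{lem}

\begin{proof}
Let $\Omega=Y\times Y_0$, with points $\omega=(y_1,t)$. The map $\omega\mapsto(y_1,y_1+t)$ identifies $\Omega$ equivariantly with $Y^2$. By hypothesis, $\partial_ta_g(y)\,\overline{\partial_ta_g(y_1)}$ is a cocycle for the action on $Y\times\Omega\cong Y^3$. Proposition \ref{CSR} yields a measurable family of functions $S_\omega\colon Y\to\T$, and scalars $\lambda(g,\omega)\in\T$, with
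\begin{equation}\label{S}
S_{g\omega}(gy)=\lambda(g,\omega)\,\partial_ta_g(y)\,S_\omega(y).
\end{equation}

Define unitaries on $L^2(Y)$ by $(U_\omega\xi)(y)=\overline{S_\omega(y)}\,\xi(y+t)$. For $\omega'=(y_1',t')$, the commutator $U_\omega U_{\omega'}U_\omega^*U_{\omega'}^*$ is multiplication by $\partial_{t'}S_\omega\,\overline{\partial_tS_{\omega'}}$. Since $\partial_t\partial_{t'}a_g=\partial_{t'}\partial_ta_g$, equation \eqref{S} shows that this is an invariant function on $Y\times\Omega^2\cong Y^5$. By ergodicity it is a constant $\kappa$.

By continuity, $UU'=\kappa U'U$ for all $U,U'$ in the essential range of $\omega\mapsto U_\omega$, taken in the strong topology. Choosing $U=U'$ gives $\kappa=1$. So the essential range generates an abelian von Neumann algebra $\mathcal A$.

For almost every $y_1$, the algebra $\mathcal A$ contains $\int_{Y_0}U_{(y_1,t)}\,dt$. This is an integral operator whose kernel has modulus one, so it is compact, normal and nonzero. An eigenspace for a nonzero eigenvalue is finite dimensional and $\mathcal A$-invariant, and thus contains a joint eigenvector $f$ of $\mathcal A$. Then $|f|$ is invariant under almost every translation, so we may assume $|f|=1$. The eigenvalue equation now reads $S_\omega\in\T\,\partial_tf$ for almost every $\omega$. Substituting in \eqref{S}, we see that $\partial_t(\overline{f\circ g}\;a_g\,f)$ is constant for almost every $t$.
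\end{proof}

\section{The amenable radical}\label{sec:radical}

\noindent From now on $G\in\sC$, and we identify $\cM=\cL(G)=\cL(H)$ by means of $\Theta$. The group $H$ is countable because $\cM$ has separable predual. Let $K$ be its amenable radical, that is, its largest amenable normal subgroup. Put $\cD=\cL(N)$, and let $\sZ=\cL(Z)$ be the center of $\cM$.

All $2$-norms and expectations refer to the canonical trace $\tau$ of $\cL(H)$, and we write $\widehat x(h)=\tau(v_h^*x)$. The canonical trace of $\cL(G)$ may be different, but the two traces differ by a density affiliated with $\sZ$. Hence $\tau(\cD u_g)=0$ for $g\notin N$, and $\tau(\sZ u_g)=0$ for $g\notin Z$. For $b\in B$, let $u_b$ be the unitary of a fixed lift of $b$ to $G$. For a finite set $F\subset B$, the orthogonal projection onto $\bigoplus_{b\in F}u_bL^2(\cD)$ is
\[
Q_F(x)=\sum_{b\in F}u_b\,\E_\cD(u_b^*x)=\sum_{b\in F}\E_\cD(xu_b^*)\,u_b .
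\]

\begin{lem}\label{tight}
Let $\cP$ be $\cD$ or $\cL(K)$. For every $\e>0$ there is a finite set $F\subset B$ such that
\[
\sum_{h\in H}|\widehat a(h)|^2\,\|v_h-Q_F(v_h)\|_2^2<\e\quad\text{for all }a\in(\cP)_1 .
\]
\end{lem}

\begin{proof}
In both cases $\cP$ is amenable and its normalizer generates $\cM$. Let $\cN=\cM\ovt\cM$ and $\widetilde\cM=\cN\ovt\cL(B)$, and let $\lambda_b$ be the canonical unitaries of $\cL(B)$. The formulas
\[
\rho(u_g)=u_g\otimes\lambda_{\pi(g)},\qquad\Phi(v_h)=v_h\otimes\rho(v_h)
\]
define trace preserving embeddings $\rho\colon\cM\to\cM\ovt\cL(B)$ and $\Phi\colon\cM\to\widetilde\cM$. If $\widetilde Q_F$ is the projection onto $L^2(\cN)\otimes\ell^2F$, the sum in the statement equals $\|(1-\widetilde Q_F)\Phi(a)\|_2^2$. So we must show that $1$ belongs to
\[
\mathcal T=\Big\{\xi\in L^2(\widetilde\cM):\ \inf_F\sup_{a\in(\cP)_1}\|(1-\widetilde Q_F)\Phi(a)\xi\|_2=0\Big\}.
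\]

We argue as in \cite[Proposition 2.6]{Va13}. The closed subspace $\mathcal T$ is invariant under right multiplication by $\cN$ and by the $\lambda_b$. Hence $\mathcal T=(1-q)L^2(\widetilde\cM)$ for a projection $q\in\widetilde\cM$. If $u$ normalizes $\cP$, then $\Phi(a)\Phi(u)(1-q)=\Phi(u)\Phi(u^*au)(1-q)$. Approximating $\Phi(u)$ in $2$-norm by a finite sum $\sum_bx_b\otimes\lambda_b$, we get $\Phi(u)(1-q)\in\mathcal T$. Therefore $q$ commutes with $\Phi(\cM)$.

Suppose $q\neq0$. Then $\Phi(\cP)q\not\prec\cN$, since the entries of a row $v$ as in Theorem \ref{popa}(1) would lie both in $\mathcal T$ and in $qL^2(\widetilde\cM)$. Theorem \ref{PV} gives a $\Phi(\cM)$-central state on $\cN\ovt\mathbb B(\ell^2B)$ that is normal on $\widetilde\cM$. Its restriction to $1\otimes\cM\ovt\mathbb B(\ell^2B)$ is invariant under every $\operatorname{Ad}\rho(v_h)$ and is normal on $\rho(\cM)$. By the Cauchy--Schwarz inequality and Kaplansky density, this restriction is $\rho(\cM)$-central. In particular it is invariant under every $\operatorname{Ad}(u_g\otimes\lambda_{\pi(g)})$, so it defines an invariant mean on $\ell^\infty(B)$. This contradicts the nonamenability of $B$.
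\end{proof}

We call a subgroup $\Lambda\leqslant H$ \emph{large} if $\cD\prec\cL(\Lambda)$. Conjugates of large subgroups are clearly large.

\begin{lem}\label{zeroone}
A subgroup $\Lambda\leqslant H$ is large if and only if for every $\e>0$ there is a finite set $E\subset H$ such that
\[
\sum_{h\notin E\Lambda}|\widehat a(h)|^2<\e\quad\text{for all }a\in(\cD)_1 .
\]
Consequently, finite intersections of large subgroups are large, and so are finite index subgroups of large subgroups.
\end{lem}

\begin{proof}
The condition is sufficient by Theorem \ref{popa}(3). Conversely, let $\Lambda$ be large. Since $\cD$ is abelian, Theorem \ref{popa}(2) gives a nonzero partial isometry $v$ with $(\cD)_1v\subset v(\cL(\Lambda))_1$. Every $u_gv$ has the same property, because $u_g$ normalizes $\cD$. So we may assume that $\kappa=|\tau(v)|>0$.

By Lemma \ref{tight} and Markov's inequality, there is a finite $F\subset B$ such that
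\[
S=\{h\in H:\|v_h-Q_F(v_h)\|_2<\kappa/2\}
\]
satisfies $\sum_{h\notin S}|\widehat a(h)|^2<\e$ for all $a\in(\cD)_1$. Choose a finite $E\subset H$ and vectors $\xi_b\in\ell^2E$ with $\sum_{b\in F}\|u_bv-\xi_b\|_2<\kappa/2$. It suffices to show that $S\subset E\Lambda$.

Let $h\in S$. We can write $Q_F(v_h)v=\sum_{b\in F}u_bvy_b$ with $y_b\in(\cL(\Lambda))_1$. Hence $v_hv$ is at distance less than $\kappa$ from $\sum_b\xi_by_b\in\ell^2(E\Lambda)$. But the Fourier coefficient of $v_hv$ at $h$ is $\tau(v)$, which has modulus $\kappa$. Therefore $h\in E\Lambda$.

For the last sentence, note that $E\Lambda\cap E'\Lambda'$ is a finite union of left cosets of $\Lambda\cap\Lambda'$, and that $E\Lambda$ is a finite union of left cosets of any finite index subgroup of $\Lambda$.
\end{proof}

\begin{prop}\label{radical}
The following hold.
\begin{enumerate}
\item[(a)] If $s\in H$ and the centralizer $C_H(s)$ is large, then $s\in K$.
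\item[(b)] $K$ is large.
\item[(c)] $\cL(K)'\cap\cM\subset\cL(K)$.
\item[(d)] $\cL(K)z\prec\cD$ for every nonzero central projection $z$ of $\cL(K)$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Let $T$ be generated by finitely many conjugates of $s$. By Lemma \ref{zeroone}, $C_H(T)$ is large. Since $\cD$ is a masa, (I2) gives $\cL(C_H(T))'\cap\cM\prec\cD$, and so $\cL(T)\prec\cD$. By (I3), $\cL(T)$ has a nonzero type I direct summand, which forces $T$ to be amenable. Thus the normal closure of $s$ is amenable.

(b) By Lemma \ref{tight}, there is a finite $F\subset B$ such that $S=\{h:\|Q_F(v_h)\|_2^2\geq1/2\}$ satisfies $\sum_{h\in S}|\widehat a(h)|^2>1/2$ for all $a\in\sU(\cD)$. By (a) and (I1), the set $S$ is not covered by finitely many right cosets of subgroups $C_H(k)$ with $k\notin K$. Each set $\{h:h^{-1}kh=l\}$ is empty or a right coset of $C_H(k)$. So there is a sequence $h_m\in S$ such that $h_m^{-1}kh_m$ leaves every finite set, for each $k\notin K$. Passing to a subsequence, we find $b\in F$ such that the unitaries $x_m=v_{h_m}u_b^*$ satisfy $\|\E_\cD(x_m)\|_2^2\geq1/(2|F|)$.

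Let $a\in\sU(\cD)$ and put $a'=u_b^*au_b$. Then
\[
\langle ax_m,x_ma\rangle=\langle av_{h_m},v_{h_m}a'\rangle=\sum_{k\in H}\widehat a(k)\,\overline{\widehat{a'}(h_m^{-1}kh_m)}.
\]
The sum over $k\notin K$ tends to $0$, because the second factor is bounded in $\ell^2(H\setminus K)$ and tends to $0$ pointwise. Applying the Cauchy--Schwarz inequality to the sum over $k\in K$, we get
\begin{equation}\label{comm}
\limsup_m|\langle ax_m,x_ma\rangle|\leq\|\E_{\cL(K)}(a)\|_2 .
\end{equation}

Suppose $K$ is not large. For any $n$ we can then choose inductively $a_1,\dots,a_n\in\sU(\cD)$ with $\|\E_{\cL(K)}(a_j^*a_i)\|_2<1/n$ for $i\neq j$. Since $\E_\cD(a_ix_ma_i^*)=\E_\cD(x_m)$, inequality \eqref{comm} gives
\[
\frac1{2|F|}\leq\limsup_m\Big\|\frac1n\sum_{i=1}^na_ix_ma_i^*\Big\|_2^2=\limsup_m\frac1{n^2}\sum_{i,j}\langle a_j^*a_ix_m,x_ma_j^*a_i\rangle\leq\frac2n .
\]
This is absurd for large $n$.

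(c) If $x$ commutes with $\cL(K)$ and $\widehat x(s)\neq0$, then $C_K(s)$ has finite index in $K$. By (b) and Lemma \ref{zeroone}, $C_H(s)$ is large. So $s\in K$ by (a).

(d) Lemma \ref{tight}, applied to the elements $a=v_k$ of $\cL(K)$, gives a finite $F$ with $\|v_k-Q_F(v_k)\|_2<\tau(z)/2$ for all $k\in K$. Then $\|Q_F(zv_k)\|_2\geq|\langle zv_k,Q_F(v_k)\rangle|\geq\tau(z)/2$ for all $k\in K$. Now apply Theorem \ref{popa}(3) to the group $\{zv_k:k\in K\}$.
\end{proof}

\section{Proofs of the main results}\label{proofs}

\noindent Write $\cD=L^\infty(X)$, where $X=\widehat N$ carries the measure given by $\tau$. The group $G$ acts on $X$ through $B$, with $u_g^*au_g=a\circ g$. For $\chi\in\widehat Z$, let $X_\chi$ be the set of characters of $N$ that extend $\chi$. It is invariant, and its conditional measure is the Haar measure of the coset $X_\chi$. To extend $\chi$ to $N$ is to extend it to each $N_i$, independently. Thus $X_\chi$ is a product indexed by $I$, and the action on $X_\chi$ is built over $I$.

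Twice below we solve a countable system of equations on almost every fiber. After the fibers are identified by a Borel section, the solutions form a Borel subset of the product of the base with a Polish space of measurable maps. By the Jankov--von Neumann theorem \cite[Theorem 18.1]{Ke95}, they can therefore be chosen measurably in $\chi$.

\begin{proof}[\textbf{Proof of Theorem B}]
We will conjugate the family $(u_g)$, and $\cD$ with it, by a unitary three times. The product of these unitaries is the $w$ of the statement.

\begin{claim}\label{inside}
We may assume that $\cD\subset\cL(K)$, and that there are projections $e_j\in\cD$ with sum $1$ such that $e_j\cL(K)e_j=\cD e_j$.
\end{claim}

\begin{proof}[Proof of Claim \ref{inside}]
By Proposition \ref{radical}(d) and (I3), $\cL(K)$ is of type I. Choose abelian projections $e_j\in\cL(K)$ with sum $1$, and put $\cD_1=\bigoplus_je_j\cL(K)e_j$. The commutant of $e_j\cL(K)e_j$ in $e_j\cM e_j$ is $(\cL(K)'\cap\cM)e_j$. So $\cD_1$ is a masa of $\cM$ by Proposition \ref{radical}(c).

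Let $p\leq e_j$ be a nonzero projection of $\cD_1$, and let $z$ be its central support in $\cL(K)$. A row $v$ witnessing $\cL(K)z\prec\cD$ in Theorem \ref{popa}(1) satisfies $pv\neq0$, since $upu^*v=upv\theta(u^*)$ for all $u\in\sU(\cL(K)z)$. Hence $\cD_1p=p\cL(K)p\prec\cD$. It follows that $\cD_1p\prec\cD$ for every nonzero projection $p\in\cD_1$.

Let $v$ be a maximal partial isometry with $v^*v\in\cD_1$, $vv^*\in\cD$ and $v\cD_1v^*=\cD vv^*$. If $v^*v\neq1$, then (I4) gives another nonzero partial isometry $v_1$ of this kind with $v_1^*v_1\leq1-v^*v$. As $1-v^*v$ and $1-vv^*$ are equivalent, $(1-vv^*)u_gv_1\neq0$ for some $g\in G$. Adding this element to $v$ contradicts maximality. So $v$ is unitary and $v^*\cD v=\cD_1$.
\end{proof}

\begin{claim}\label{match}
We may assume that $\cD=\cL(K)$, and that there is a countable partition of $1$ into projections $z\in\sZ$, each equipped with an isomorphism $\beta\colon B\to H/K$, such that $u_gz\in\cD v_h$ whenever $hK=\beta(\pi(g))$.
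\end{claim}

\begin{proof}[Proof of Claim \ref{match}]
For $s\in H/K$, let $v_s$ be the unitary of a fixed lift of $s$. We say that the elements of $\cM_s=\cL(K)v_s$ have \emph{degree} $s$. The orthogonal projection onto $\cM_s$ is $\cD$-bimodular and $\cD$ is a masa. So the degree $s$ component of $u_b$ has the form $u_bq_{b,s}$ with $q_{b,s}\in\cD$. For $s\neq t$ we have $u_bq_{b,s}q_{b,t}\in\cM_s\cap\cM_t=\{0\}$, and $\sum_sq_{b,s}=1$. Hence the $q_{b,s}$, $s\in H/K$, are the indicator functions of a partition of $X$. Put $c(b,x)=s$ where $q_{b,s}(x)=1$. Since degrees multiply, $c\colon B\times X\to H/K$ is a cocycle.

Apply Proposition \ref{CSR} on the fibers to write $c(b,x)=\varphi(bx)\beta_\chi(b)\varphi(x)^{-1}$ for $x\in X_\chi$. As $B$ is finitely generated, $\beta_\chi$ takes only countably many values. Fix a value $\beta$ taken with positive measure, and let $z\in\sZ$ be the corresponding projection. Let $f_s\in\cD z$ be $z$ times the indicator function of $\{\varphi=s\}$. Then
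\begin{equation}\label{degree}
f_t\,\cD u_b\,f_s\subset\cM_{t\beta(b)s^{-1}}\qquad(b\in B,\ s,t\in H/K).
\end{equation}

We first show that $\beta$ is injective. Choose $j$ and $s$ with $e=e_jf_s\neq0$. If $1\neq b\in\ker\beta$, then \eqref{degree} gives $eu_be\in e\cL(K)e\subset\cD$, and so $eu_be=0$. The projections $u_beu_b^*$, $b\in\ker\beta$, are therefore pairwise orthogonal. Thus $\ker\beta$ is finite, hence trivial because $B$ is ICC.

Next let $s\neq t$. The element $y=f_tv_tv_s^*f_s$ has degree $ts^{-1}$. By \eqref{degree}, its components $Q_{\{b\}}(y)$ have the pairwise distinct degrees $t\beta(b)s^{-1}$. So only the component with $b=1$ can be nonzero, and $y\in f_t\cD f_s=\{0\}$. The partial isometries $f_sv_s$ thus have orthogonal initial projections, as well as orthogonal ranges with sum $z$. As $\cM z$ is finite, $w_z=\sum_sf_sv_s$ is a unitary of $\cM z$.

By \eqref{degree}, $w_z^*\cD u_bw_z\subset\cM_{\beta(b)}z$. The spaces on the left span a dense subspace of $L^2(\cM z)$. The spaces $\cM_sz$ are nonzero and pairwise orthogonal, and $\beta$ is injective. It follows that $\beta$ is onto and that $w_z^*\cD w_z=\cL(K)z$. Conjugating by $\sum_zw_z$ proves the claim.
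\end{proof}

In particular, $K$ is abelian.

\begin{claim}\label{center}
$\sZ=\cL(Z(H))$.
\end{claim}

\begin{proof}[Proof of Claim \ref{center}]
Let $k\in K$ have a finite conjugacy class in $H$. For $z$ as in Claim \ref{match}, the element $v_kz$ has finitely many conjugates under the $u_g$. So it lies in $\sZ$ by Lemma \ref{groups}. Summing over $z$, we get $k\in Z(H)$. Since $\sZ\subset\cL(K)$, the Fourier support of any element of $\sZ$ consists of such elements $k$. Hence $\sZ\subset\cL(Z(H))$, and the other inclusion is clear.
\end{proof}

\begin{claim}\label{modcenter}
We may assume that there is a countable partition of $1$ into nonzero projections $p_n\in\sZ$, and that there are isomorphisms $\gamma_n\colon G/Z\to H/Z(H)$, such that $u_gp_n\in\sZ v_h$ whenever $hZ(H)=\gamma_n(gZ)$.
\end{claim}

\begin{proof}[Proof of Claim \ref{modcenter}]
Fix $z$ and $\beta$ as in Claim \ref{match}. For $g\in G$, choose a lift $h(g)\in H$ of $\beta(\pi(g))$, and write $u_gz=v_{h(g)}a_g$ with $a_g\in\sU(\cD z)$. Since $h(gg')^{-1}h(g)h(g')\in K$, we have
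\begin{equation}\label{ag}
\overline{a_{gg'}}\,(a_g\circ g')\,a_{g'}\in\{v_kz:k\in K\}.
\end{equation}

The equalities $\cD=\cL(K)$ and $\sZ=\cL(Z(H))$ identify $X$ with $\widehat K$, and $\widehat Z$ with $\widehat{Z(H)}$, as measure spaces. They identify almost every $X_\chi$ with a coset $Y$ of $Y_0=\widehat{K/Z(H)}$, carrying its Haar measure. For $\chi$ in the support of $z$, the element $g$ acts on $Y$ by the dual of conjugation by $h(g)$, so this action is affine. The affine functions on $Y$ are the scalar multiples of the $v_k$, $k\in K$.

By \eqref{ag}, Lemma \ref{linear} applies with $\Gamma=G$ on almost every such fiber. We obtain $f\in\sU(\cD z)$ such that, for every $g$, the function
\[
v_{h(g)}^*f^*u_gf=\overline{f\circ g}\;a_g\,f
\]
is a scalar multiple of some $v_k$ on almost every fiber. Conjugate by the sum of these unitaries $f$ over all $z$. Then each $g\in G$ has a countable central partition of $1$, on each piece $p$ of which $u_gp\in\sZ v_h$ for some $h$. As $G$ is finitely generated, a single partition $(p_n)$ works for all $g$.

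The spaces $\sZ p_nu_g$, indexed by $G/Z$, are nonzero and pairwise orthogonal, and they span a dense subspace of $L^2(\cM p_n)$. The same is true of the spaces $\sZ p_nv_h$, indexed by $H/Z(H)$. Each space of the first family equals one of the second. This defines a bijection $\gamma_n$, which is clearly multiplicative.
\end{proof}

Central factors cancel in commutators. So $u_{[g,g']}p_n=v_{[h,h']}p_n$ whenever $h$ and $h'$ lift $\gamma_n(gZ)$ and $\gamma_n(g'Z)$. Since $\gamma_n$ is onto, we obtain an equality of subgroups of $\sU(\cM p_n)$:
\begin{equation}\label{same}
\{u_gp_n:g\in[G,G]\}=\{v_hp_n:h\in[H,H]\}.
\end{equation}
Let $E_n=\{g\in[G,G]:u_gp_n=p_n\}$ and $F_n=\{h\in[H,H]:v_hp_n=p_n\}$. These groups are central by the orthogonality just noted. They are finite because the Fourier coefficients of $p_n$, in $\cL(G)$ and in $\cL(H)$ respectively, are constant and nonzero on them. Thus \eqref{same} gives $[G,G]/E_n\cong[H,H]/F_n$.

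By property (T), $[G,G]$ has finite index in $G$. Let $g_1=1,g_2,\dots,g_m$ be coset representatives. Every $v_h$ can be written as $\sum_iu_{g_i}x_i$ with $x_i\in(\cL([G,G]))_1$. By \eqref{same}, $x_ip_n=y_ip_n$ for some $y_i\in(\cL([H,H]))_1$. Hence
\[
0<\tau(p_n)=\sum_{i=1}^m\tau(v_h^*u_{g_i}p_ny_i)\leq\sum_{i=1}^m\|\E_{\cL([H,H])}(v_h^*u_{g_i}p_n)\|_2 .
\]
The right side is a square summable function of the coset $h[H,H]$. So $[H,H]$ has finite index in $H$.

Finally, for $g\in[G,G]$ choose $\delta_n(g)\in[H,H]$ with $u_gp_n=v_{\delta_n(g)}p_n$, taking $\delta_n(1)=1$. For $i\geq2$, let $\delta_n(g_i)$ be a lift of $\gamma_n(g_iZ)$. Put
\[
\delta_n(g_ig)=\delta_n(g_i)\delta_n(g)\quad(g\in[G,G]),\qquad r(g_i[G,G])=\sum_nu_{g_i}v_{\delta_n(g_i)}^*p_n\in\sU(\sZ).
\]
Then $\delta_n$ induces $\gamma_n$, and assertions (1)--(3) hold.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem A}]
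By Lemma \ref{groups}, $G\in\sC$. If $\cL(G)\cong\cL(H)$, Theorem B gives finite normal subgroups $E_n\leqslant G$ and $F_n\leqslant H$ such that the finite index subgroups $[G,G]/E_n\leqslant G/E_n$ and $[H,H]/F_n\leqslant H/F_n$ are isomorphic.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary C}]
Here $r=1$. By Lemma \ref{groups}, finite normal subgroups of $G$ are central, hence trivial. So $E_n$ is trivial and $[H,H]/F_n\cong G$. Therefore $F_n$ is the largest finite normal subgroup of $[H,H]$, and does not depend on $n$. If $h$ belongs to it, then $v_h=\sum_nv_hp_n=1$. Thus every $\delta_n$ is an isomorphism from $G$ onto $[H,H]$.

Up to inner automorphisms there are $|\Out(G)|$ such isomorphisms. Write $\delta_n=\operatorname{Ad}(h_n)\circ\delta_n'$, with $\delta_n'$ in a fixed set of representatives. Replace $w$ by $w\sum_nv_{h_n}p_n$, and merge the projections $p_n$ that have the same $\delta_n'$. If $\Out(G)$ is trivial, a single isomorphism $\delta$ remains. Then $\cL(H)=w\cL([H,H])w^*$, so $H=[H,H]$.
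\end{proof}

\end{document}
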